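\documentclass[10pt,pre,twocolumn,aps]{revtex4-1}
\usepackage{amsmath,amssymb}

\let\e=\varepsilon
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\def\de{\mathrm d}
\def\tr{\mathrm{tr}\,}

\begin{document}

\title{A discontinuous Gardner transition below six dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In mean-field theory a glass can enter a marginally stable phase through a continuous Gardner transition. Urbani and Biroli found that below six dimensions this transition has no attractive perturbative fixed point, apart from a tiny range of the replica number $m$. They left open whether it is governed by a strong-coupling fixed point, becomes first order, or disappears. We decide this question in two weak-coupling regimes where the loop expansion is controlled: near six dimensions, for general cubic couplings, and in any fixed dimension $4<d<6$, when the two cubic couplings are nearly equal. Before the flow reaches strong coupling, fluctuations produce a random first-order transition. The order parameter jumps, there is no latent heat, and the correlation length stays finite. The new phase has one more step of replica symmetry breaking and no soft modes. We compute the transition point, the jump, the spectrum and several universal ratios. A generic continuous transition survives just below six dimensions only for $0.89\lesssim m\lesssim0.90$. The case $d\le4$ remains open.
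\end{abstract}

\maketitle

Amorphous solids have many more low-energy excitations than crystals, and mean-field theory offers an explanation of their origin. After a liquid has frozen into one of many glass states, as described by the Random First Order Transition (RFOT) theory \cite{KTW89}, that state can split into a hierarchy of marginally stable sub-states. This is the Gardner transition. It was discovered in disordered spin models \cite{GKS85,Ga85} and later found for hard spheres in infinite dimensions, where the marginal phase accounts for the exponents of jamming \cite{CKPUZ14}. The transition is continuous and leads to full replica symmetry breaking (FRSB). Like the transition of a spin glass in a field, it is signalled by the vanishing of the replicon mass.

Urbani and Biroli \cite{UB15} asked what fluctuations do to it. Using the one-loop renormalization group (RG) of Refs.~\cite{BR80,PTD02}, they showed that the basin of the Gaussian fixed point is left at a non-universal dimension $d_u>6$. Below six dimensions they found an attractive fixed point only when the number of replicas $m$ lies between $m^*\simeq0.894$ and $\tilde m\simeq0.905$. Otherwise the flow runs away, which is compatible with a non-perturbative fixed point, a first-order transition, or no transition.

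Later work has not settled the matter. Charbonneau and Yaida found a stable fixed point for $d\lesssim5$ at two and three loops \cite{CY17}, but its couplings are of order one and its properties depend on the scheme \cite{CHRSY19}. Zero-temperature fixed points have been proposed for the spin glass in a field \cite{AB15,ALPPRR22}. The work closest to ours is that of H\"oller and Read \cite{HR20}, which builds on Ref.~\cite{MR18}; see also Ref.~\cite{Go85} for the Potts glass. For $m=0$ and $d$ slightly \emph{above} six, they showed that the flow can carry the ratio of the cubic couplings past one, and deduced from a quartic Landau theory that the transition then becomes discontinuous. For $d\le6$ they proposed the same outcome by continuity, but did not have a controlled calculation.

Here we give such a calculation, for $0\le m<1$. We compute the one-loop effective potential on a background that breaks replica symmetry, without expanding in the order parameter, and show that it produces a discontinuous transition while the coupling is still weak. The mechanism is that of Coleman and Weinberg \cite{CW73}, and the matching to the RG flow follows its use for cubic anisotropy \cite{Ru78,AY97}. A feature of the replica problem is that the discontinuous branch has vanishing weight. This lets us extend the calculation down to any $d>4$.

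Two points should be made clear at the outset. The first is the status of the results. We use the Parisi ansatz and its extremization rule, and we estimate higher loops by power counting. Our statements are thus those of a controlled loop expansion. They are not theorems about a lattice model, and they do not include activated processes. The second is the meaning of $m$. As in Ref.~\cite{UB15}, it is the breaking parameter of the glass state and is held fixed. The value $m=0$ describes both a glass followed from a reference configuration \cite{CY17} and the spin glass in a field.

The critical field $\phi_{ab}$ is a symmetric $m\times m$ matrix with zero diagonal and zero row sums. Its Lagrangian is \cite{BR80,UB15}
\beq\label{L}
\mathcal L=\frac14\sum_{a,b}\left[(\nabla\phi_{ab})^2+r\phi_{ab}^2\right]-\frac{w_1}{6}\tr\phi^3-\frac{w_2}{6}\sum_{a,b}\phi_{ab}^3 ,
\eeq
with $w_1>0$. We set $\e=6-d$, $D=d/2$, $\rho=w_2/w_1$ and $u=w_1^2\mu^{-\e}/(4\pi)^3$. Here $\mu=\Lambda e^{-l}$ is the running momentum scale and $\Lambda$ the cutoff. The known one-loop equations take the form \cite{noteRG}
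\beq\label{flow}
\frac{\de u}{\de l}=\e u+R(\rho)u^2,\qquad \frac{\de\rho}{\de l}=uF(\rho),
\eeq
where, in terms of $s=(1-\rho)/(2-m)$,
\beq\label{FR}
\begin{split}
F={}&1-m-(12-11m+m^2)s\\
&+6(3-2m)(4-m)s^2\\
&-4(24-27m+9m^2-m^3)s^3-8(2-m)s^4,\\
R={}&m-5-4ms\\
&+\frac{2(62-46m+3m^2+m^3)}{1-m}s^2-16s^3 .
\end{split}
\eeq
The bare values are $u_0$ and $\rho_0$. We shall treat two regimes:
\begin{itemize}
\item[(I)] $m<\rho_0<1$ is fixed and $\kappa=u_0+|\e|\to0$;
\item[(II)] $4<d<6$ is fixed and $\delta=1-\rho_0\to0^+$, with $u_0\ll\delta^{(8-d)/2}$.
\end{itemize}

We first recall why the range $m<\rho<1$, which we call the wedge, is special. A Parisi matrix is described by a non-decreasing function $q(y)$ on $[m,1]$, and the zero row sums give $\int q=0$. Let $\Phi[q]$ be minus the effective action per replica and per unit volume, with $\Phi[0]=0$. For $m<1$ the physical solution minimizes $\Phi$ \cite{MPV87}. The Parisi algebra gives $\sum\phi_{ab}^j=-m\int q^j$ and $\tr\phi^3=m\int\de y\,[yq^3+3q\int_m^yq^2]$. At tree level, therefore,
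\beq\label{tree}
\Phi_0=\frac r4\int_m^1 q^2\,\de y+\frac{w_1}{6}\int_m^1 q^2\left[3T+(y-\rho)q\right]\de y ,
\eeq
with $T(y)=\int_y^1q$. Since $q$ is monotonic with zero mean, $T$ is at least as large as each of $0$, $(1-y)q$ and $-(y-m)q$. The bracket in Eq.~(\ref{tree}) is then at least $(1-y)|q|$ for $\rho=1$, and at least $(y-m)|q|$ for $\rho=m$. It is linear in $\rho$, so for $m\le\rho\le1$
\beq\label{bound}
3T+(y-\rho)q\ge\frac{(\rho-m)(1-y)+(1-\rho)(y-m)}{1-m}\,|q| .
\eeq
In the wedge the cubic term is positive, and the symmetric state $q=0$ is optimal down to $r=0$.

Consider now a single step of height $h$ at $y=x$. It has $q=-\alpha h$ for $y<x$ and $q=(1-\alpha)h$ for $y>x$, with $\alpha=(1-x)/(1-m)$. Equation (\ref{tree}) becomes
\beq\label{step}
\Phi_0=(1-m)\alpha(1-\alpha)\left[\frac r4h^2+\frac{(1-\alpha)\Delta+\alpha\Delta'}{6}h^3\right],
\eeq
where $\Delta=w_1-w_2$ and $\Delta'=w_2-mw_1$. The cubic coefficient turns negative at $x\to1$ when $\rho>1$, and at $x\to m$ when $\rho<m$. This is why the mean-field transition is continuous only in the wedge \cite{GKS85,Ri13}.

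In regime I the flow leaves the wedge at weak coupling. On its two edges Eq.~(\ref{FR}) gives
\beq\label{edges}
F(1)=1-m,\qquad F(m)=\frac{m(1-m)P(m)}{(2-m)^3},
\eeq
with $P=56-132m+104m^2-33m^3+4m^4$. The polynomial $P$ decreases on $[0,1]$ and vanishes at $m_1\simeq0.9006$. One shows that $F>0$ throughout the wedge for $m\le0.88$, and that $F$ is convex on the wedge for larger $m$ \cite{noteF}. Zeros first appear at the value $m^*$ of Ref.~\cite{UB15}. There are thus three cases.
\begin{itemize}
\item For $m<m^*$, $\rho$ always increases toward the edge $\rho=1$.
\item For $m^*<m<m_1$, $F$ has two zeros $\rho_-<\rho_+$ in the wedge. If $\rho_0>\rho_+$ the flow heads for $\rho=1$. If $\rho_0<\rho_+$ it heads for $\rho_-$, which for $d<6$ is the attractive fixed point of Ref.~\cite{UB15}.
\item For $m>m_1$, only $\rho_+$ is in the wedge. The flow heads for $\rho=1$ if $\rho_0>\rho_+$, and for $\rho=m$ if $\rho_0<\rho_+$.
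\end{itemize}

Along a trajectory $u$ obeys the linear equation $F\,\de u/\de\rho=\e+Ru$. Define
\beq
E(\rho)=\exp\left(-\int_{\rho_0}^\rho\frac RF\,\de\rho'\right),\quad Y(\rho)=\int_{\rho_0}^\rho\frac EF\,\de\rho' .
\eeq
Then $uE=u_0+\e Y$ and $e^{\e l}=1+\e Y/u_0$. If $F$ has no zero between $\rho_0$ and the edge, the values $E_*$ and $Y_*$ at the edge are finite, positive and independent of $\kappa$. The edge is reached if and only if $u_0+\e Y_*>0$, that is, for
\beq\label{dc}
d<d_c=6+u_0/Y_* .
\eeq
It is reached with the coupling and at the scale
\beq\label{exit}
u_*=\frac{u_0+\e Y_*}{E_*},\qquad \mu_*=\Lambda\left(1+\frac{\e Y_*}{u_0}\right)^{-1/\e},
\eeq
which at $d=6$ reads $\mu_*=\Lambda e^{-Y_*/u_0}$. The coupling is $O(\kappa)$ along the whole way. Since the edge is crossed transversally, higher loops move the crossing only slightly.

\begin{table*}
\caption{Eigenvectors $\psi_{ab}$ of the Hessian on a one-step background with $k=m/x$ blocks of size $x$. Replica $a$ is in block $I$. Replica $b$ is in the same block (second column) or in a block $J\ne I$ (third column). The vectors $v$ sum to zero on each block.}
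\label{tab}
\begin{ruledtabular}
\begin{tabular}{cllccc}
$i$ & inside a block & between blocks & $n_i$ & $f_i$ & $\pi_i$\\
\hline
1 & zero row sums & 0 & $m(x-3)/2$ & 1 & 0\\
2 & 0 & zero row and column sums & $k(k-1)(x-1)^2/2$ & 0 & 0\\
3 & 0 & $v_a^J+v_b^I$, $\ \sum_{J\ne I}v_a^J=0$ & $k(k-2)(x-1)$ & 0 & $1/2$\\
4 & $\frac{m-x}{2-x}(v_a+v_b)$ & $v_a+v_b$ & $k(x-1)$ & $\frac{m-x}{m-2}$ & $\frac{m(x-2)}{2x(m-2)}$\\
5 & 0 & $c_{IJ}$, $\ \sum_{J\ne I}c_{IJ}=0$ & $k(k-3)/2$ & 0 & 1\\
6 & $\frac{m-2x}{1-x}\,c_I$ & $c_I+c_J$, $\ \sum_Ic_I=0$ & $k-1$ & $\frac{m-2x}{m-2}$ & $1-f_6/x$\\
7 & $1-\alpha$ & $-\alpha$ & 1 & $1-\alpha$ & $1-f_7/x$\\
\end{tabular}
\end{ruledtabular}
\end{table*}

To see what happens at the edge we need the fluctuations $\psi$ around the one-step background $\phi$. This background divides the replicas into $k=m/x$ blocks of size $x$. Under the permutations that preserve the blocks, the replicon space splits into the seven inequivalent irreducible subspaces of Table~\ref{tab}. Their dimensions $n_i$ add up to $m(m-3)/2$. By Schur's lemma each is an eigenspace of the Hessian, and its mass is the Rayleigh quotient
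\beq
M_i=r-2\,\frac{w_1\tr(\phi\psi^2)+w_2\sum_{a,b}\phi_{ab}\psi_{ab}^2}{\tr\psi^2}.
\eeq
Let $\Pi$ be the projector on vectors that are constant on each block. On vectors of zero total sum, $\phi$ acts as $h[x\Pi-(1-\alpha)]$, and $\psi$ annihilates the constant vector. Let $f_i$ be the fraction of $\tr\psi^2$ carried by entries inside the blocks, and let $\pi_i=\tr(\Pi\psi^2)/\tr\psi^2$. Then
\beq\label{masses}
M_i=r+2h\left[w_1(1-\alpha-x\pi_i)+w_2(\alpha-f_i)\right].
\eeq
The values of $f_i$ and $\pi_i$ are listed in the table \cite{noteT}.

On the edge $w_1=w_2=w$ the seven masses reduce to four. With $M=wh$ and $\zeta=1-x$,
\beq\label{four}
\begin{aligned}
M_1&=r, & M_{5,6,7}&=r+2\zeta M,\\
M_2&=r+2M,\quad & M_{3,4}&=r+(1+\zeta)M .
\end{aligned}
\eeq
The multiplicities are $n_5+n_6+n_7=k(k-1)/2$, $n_3+n_4=-\zeta k(k-1)$ and $n_2=\zeta^2k(k-1)/2$. In dimensional regularization, which absorbs the shift of the critical point into $r$,
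\beq
L(z)=\int\frac{\de^dp}{(2\pi)^d}\ln(p^2+z)=-\frac{\Gamma(-D)}{(4\pi)^D}z^D .
\eeq
Writing $\hat L(z)=L(r+z)-L(r)$, the one-loop term $\Phi_1=-\frac1{2m}\sum_in_i\hat L(M_i-r)$ is
\beq\label{oneloop}
\Phi_1=\frac{x-m}{4x^2}\Big[\hat L(2\zeta M)-2\zeta\hat L\big((1+\zeta)M\big)+\zeta^2\hat L(2M)\Big].
\eeq

We shall find that the transition occurs at $r\ll M$ and $\zeta\lesssim r/M$. In this range the modes 2, 3, 4 are heavy and the others are light. The middle term of Eq.~(\ref{oneloop}) dominates, and adding Eq.~(\ref{step}) gives
\beq\label{Phi}
\Phi=\zeta\,W(h)+\frac w6\,\zeta^2h^3 ,
\eeq
where
\beq\label{W}
W(h)=\frac r4h^2+\frac\Delta6h^3+\frac{(1-m)\Gamma(-D)}{2(4\pi)^D}(wh)^D .
\eeq
The function $W$ plays the role of a Franz-Parisi potential \cite{FP95} inside the glass state. The symmetric state ceases to be optimal as soon as $W$ is negative somewhere.

We treat the two regimes in turn. In regime I we renormalize at $\mu=\mu_*$, where $\Delta=0$. Subtracting the pole of $\Gamma(-D)$ in the $\overline{\rm MS}$ scheme gives
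\beq\label{W6}
W=\frac r4h^2+\frac{(1-m)u_*}{12}\,wh^3\left[\ln\frac{wh}{\mu_*^2}-\frac{11}{6}\right].
\eeq
As a check, independence of $\mu$ requires $\de\rho/\de l=(1-m)u$ at $\rho=1$, in agreement with Eq.~(\ref{edges}). The minimum of $W/h^2$ lies at $wh=M_K$ and vanishes at $r=r_K$, where
\beq\label{KI}
M_K=e^{5/6}\mu_*^2,\qquad r_K=\tfrac13(1-m)u_*M_K .
\eeq

In regime II no RG is needed, since the cubic couplings have no divergences for $d<6$. We use Eq.~(\ref{W}) with $\Delta=w\delta$; setting $w_2=w_1$ in the loop causes a relative error $O(\delta)$. For $4<d<6$ one has $\Gamma(-D)<0$. The fluctuation term is therefore negative, and its power lies between two and three. Minimizing $W/h^2$ gives
\beq\label{KII}
\begin{split}
M_K^{\e/2}&=\frac{3(1-m)(d-4)|\Gamma(-D)|}{2(4\pi)^D}\,\frac{w^2}{\delta},\\
r_K&=\frac{2(6-d)}{3(d-4)}\,\delta\,M_K .
\end{split}
\eeq
In five dimensions, for example, $M_K^{1/2}=(1-m)w^2/(40\pi^2\delta)$ and $r_K=2\delta M_K/3$.

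Both results have the same scaling form. With $h_K=M_K/w$ and $z=h/h_K$,
\beq\label{G}
W=\frac{h^2}{4}\left[r-r_KG(z)\right],\quad G=\frac{z^{D-2}-(D-2)z}{3-D},
\eeq
where $G=z(1-\ln z)$ in regime I. The function $G$ has a single maximum, $G(1)=1$. Hence $W$ first becomes negative at a \emph{positive} mass $r_K$ and a \emph{finite} step $h_K$.

We now verify that the neglected terms are small. Write $u_M=w^2M^{-\e/2}$ and $u_r=w^2r^{-\e/2}$ for the dimensionless couplings at the heavy and light scales. At the transition, Eqs.~(\ref{KI}) and (\ref{KII}) give
\beq\label{small}
\begin{aligned}
&\text{(I)} && r/M\sim u_M\sim u_r=O(\kappa),\\
&\text{(II)} && r/M\sim u_M\sim\delta,\quad u_r\sim\delta^{(d-4)/2}.
\end{aligned}
\eeq
The terms kept in $W$ are all of order $M^D$. We split the loop momenta into hard ones, $p^2\sim M$, and soft ones, $p^2\sim r$, and count powers up to logarithms.

A diagram with $j$ hard loops contributes $M^Du_M^{j-1}$ to $W$, so only $j=1$ matters. As subdiagrams, hard loops shift the light masses by $O(r)$. We include these shifts in the light propagators and check below that the resulting masses are positive. All other vertices generated by hard loops or by heavy exchange are suppressed by $u_M$ or by $r/M$.

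Soft loops need more care, because the projectors on the modes 1, 6 and 7 have poles at $x=1$. The residues are proportional to $\sum_IB_I\otimes B_I$, where $B_I$ raises the step in block $I$, and they cancel in the sum of the three projectors. The masses in Eq.~(\ref{four}) differ by $2\zeta M$, so the cancellation leaves a term of order $M(p^2+r)^{-2}\sum_IB_I\otimes B_I$ in the propagator. This is the random-field propagator of Ref.~\cite{FPRR11}, and it is larger than an ordinary light propagator by $M/r$.

Such a line represents a Gaussian fluctuation of the step height, with soft variance $Mr^{D-2}$. Each of its ends differentiates the rest of the diagram with respect to $h$, which costs a factor $1/h$. Indeed, the heavy masses are proportional to $h$, while the light masses change only by $O(r)$ when $h$ changes by $O(h)$. The latter fact holds because the couplings are close to the edge. Each random-field line thus brings a factor
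\beq
Mr^{D-2}/h^2=u_r\,r/M\ll1 .
\eeq
The remaining light lines are regular at $x=1$, and each further soft loop built from them costs $u_r$. At first order in $\zeta$, a soft diagram can gain one factor $M/r$ from expanding the mass $r+2\zeta M$. It then contributes at most $Mr^{D-1}\ll M^D$ to $W$. For $\zeta\sim r/M$ it contributes at most $r^D\ll\zeta M^D$ to $\Phi$.

Finally, bare quartic couplings of natural size $w^2/\Lambda^2$ give relative corrections $M/(u_M\Lambda^2)$. These are exponentially small in $1/\kappa$ in regime I, and are small in regime II by the condition on $u_0$. All corrections therefore vanish in both limits. The same counting in the symmetric state gives the correlation length at the transition, $\xi^{-2}=r_K[1+O(u_r)]$.

No other Parisi function becomes favourable earlier. For a function of amplitude $h$, the loop correction is of order $u_MM\int q^2$. If $M\ll M_K$, this is negligible compared with $r_K\int q^2$. If $M\gtrsim M_K$, we use the couplings at $\mu^2\sim M$, for which $\rho$ is in the wedge or within $O(u_M)$ of it. By Eq.~(\ref{bound}), the loop can then compete with the tree term only if $|q|^3$ is concentrated at $1-y\lesssim u_M$. Let such a function have plateaus of heights $h_j$ and small widths $\zeta_j$. To leading order the hard loop is linear in the $\zeta_j$, and the coefficient of each is found by setting the others to zero. Thus
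\beq\label{add}
\Phi=\sum_j\zeta_jW(h_j)+\frac w6\int q^2\left[3T-(1-y)q\right]\de y .
\eeq
The integral is non-negative by Eq.~(\ref{bound}). Hence $\Phi\ge0$ as long as $W\ge0$, and the first transition is the one at $r_K$.

The ordered phase follows from Eq.~(\ref{Phi}). Stationarity in $\zeta$ and $h$ gives $\zeta=-3W/(wh^3)$ and $hW'=3W/2$. By Eq.~(\ref{G}) these read
\beq\label{branch}
r=r_K\left[G+2zG'\right],\qquad \zeta=-\frac{3r_K}{2M_K}\,G' .
\eeq
The first expression decreases for $z\ge1$, so each $r<r_K$ has a unique solution with $\zeta>0$. Just below the transition,
\beq
\zeta=\frac{3(r_K-r)}{4M_K},\qquad \Phi=-\frac{3h_K}{32w}(r_K-r)^2 .
\eeq
The step appears with finite height and zero weight. There is no latent heat, and the specific heat jumps. This is a random first-order transition taking place inside the glass state.

The new phase is stable. The heavy masses in Eq.~(\ref{four}) are positive. By Eq.~(\ref{add}), the hard loop replaces $r+2\Delta h$ by $2W''(h)$ in the modes 1, 6 and 7, which change the step within the blocks. Its effect on mode 5 is of higher order in $\zeta$. Using Eq.~(\ref{branch}), $G-zG'=z^{D-2}$ and $G''=-(D-2)z^{D-4}$, we find
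\beq\label{gaps}
\begin{split}
M_5&=r+2\zeta M=r_K\,z^{D-2},\\
M_1&=2W''=\frac{d-4}{4}\,M_5,\\
M_6&=M_7=M_1+2\zeta M .
\end{split}
\eeq
All are positive for $z\ge1$. In particular, nothing is singular at $r=0$, where the Gardner transition would have been.

A secondary minimum of $W$ already exists above $r_K$. It appears at the dynamical point $r_d$, where $W'=W''=0$. This requires $3G'+zG''=0$, or $z^{D-3}=3/D$, and gives
\beq\label{ratios}
\frac{h_d}{h_K}=\left(\frac d6\right)^{\frac{2}{6-d}},\qquad \frac{r_d}{r_K}=\frac32\left(\frac d6\right)^{\frac{2}{6-d}} .
\eeq
These ratios, like $M_1/M_5$, do not depend on $m$ or on the bare couplings. One has $r_d/r_K=\frac32e^{-1/3}$ at $d=6$ and $25/24$ at $d=5$. They differ from the value $9/8$ of the quartic Landau theory \cite{HR20}, which cannot be used here because it is an expansion in the large ratio $M/r$.

It remains to treat the exit through $\rho=m$, which occurs in regime I for $m>m_1$. The bound (\ref{bound}) now selects $x\to m$. Redefining $\zeta=x-m$ and $w=w_1$, Eq.~(\ref{step}) again has the form (\ref{Phi}), with $\Delta'$ in place of $\Delta$. At $\rho=x=m$, Eq.~(\ref{masses}) becomes $M_i=r+2mM(1-f_i-\pi_i)$. The modes 1, 5 and 7 are light. The others have the positive masses
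\beq
\begin{gathered}
M_2=r+2mM,\qquad M_{3,4}=r+mM,\\
M_6=r+\frac{2m(1-m)}{2-m}M ,
\end{gathered}
\eeq
and $n_2$, $n_3+n_4$ and $n_6$ are $O(\zeta)$. The hard loop is therefore again $\zeta h^3$ times a logarithm plus a real constant. Independence of $\mu$ fixes the coefficient of the logarithm. We recover Eq.~(\ref{W6}) with $1-m$ replaced by $|F(m)|$, and with a different constant, which only rescales $M_K$. The light projectors with a pole are now 5 and 7, and their residue is again a fluctuation of $h$, so the power counting is unchanged. Equations (\ref{G}) and (\ref{branch})--(\ref{ratios}) hold at $d=6$, with the modes 1 and 5 exchanged and mode 6 heavy.

These results have several consequences. First, they select one of the three possibilities of Ref.~\cite{UB15}. In regimes I and II a runaway flow ends in a discontinuous transition to a phase with one additional step of replica symmetry breaking. This phase is not marginal. An FRSB phase may still appear at lower temperature, outside the scaling region, but it is not the phase that is entered first.

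Second, the continuous transition is lost before the Gaussian fixed point is. For $d$ slightly below $d_c$, the quantity $u_0+\e Y$ vanishes just outside the wedge. The flow is then still in the Gaussian basin, although the transition is already discontinuous. The dimension that matters is thus $d_c$, given by Eq.~(\ref{dc}), and it is strictly larger than $d_u$. This extends the tricritical point of Ref.~\cite{HR20} to $m>0$. Likewise, the attractive fixed point of Ref.~\cite{UB15} lies in the wedge only for $m^*<m<m_1$. In the rest of its range, $m_1<m<\tilde m$, the transition occurs before the fixed point is reached.

Third, a strong-coupling fixed point \cite{CY17,CHRSY19} cannot govern the transition in these regimes, whether or not it exists. The correlation length stops growing while $u\ll1$. For $m=0$ this establishes the scenario proposed by H\"oller and Read in $d\le6$, at weak coupling and fixed $\rho_0>0$. It does not cover the limit of vanishing field, because $F(0)=0$ for $m=0$ and our estimates are not uniform as $\rho_0\to0$.

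The calculation does not reach three dimensions. The parameter $u_r\sim\delta^{(d-4)/2}$ ceases to be small at $d=4$, so for $d\le4$ the symmetric state is strongly coupled before the new minimum can compete with it. Nor does the calculation address activated processes. As in any RFOT, they turn $r_d$ into a crossover, and their effect on one-step phases in finite dimensions is debated \cite{YM20}. Above four dimensions the predictions (\ref{KII}), (\ref{gaps}) and (\ref{ratios}) could be tested in models with a large but finite interaction range, for which the bare coupling is small.

\begin{thebibliography}{99}

\bibitem{KTW89} T.~R. Kirkpatrick, D. Thirumalai, and P.~G. Wolynes, Phys. Rev. A {\bf 40}, 1045 (1989).

\bibitem{GKS85} D.~J. Gross, I. Kanter, and H. Sompolinsky, Phys. Rev. Lett. {\bf 55}, 304 (1985).

\bibitem{Ga85} E. Gardner, Nucl. Phys. B {\bf 257}, 747 (1985).

\bibitem{CKPUZ14} P. Charbonneau, J. Kurchan, G. Parisi, P. Urbani, and F. Zamponi, Nat. Commun. {\bf 5}, 3725 (2014).

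\bibitem{UB15} P. Urbani and G. Biroli, Phys. Rev. B {\bf 91}, 100202(R) (2015); arXiv:1410.4523.

\bibitem{BR80} A.~J. Bray and S.~A. Roberts, J. Phys. C {\bf 13}, 5405 (1980).

\bibitem{PTD02} I.~R. Pimentel, T. Temesv\'ari, and C. De~Dominicis, Phys. Rev. B {\bf 65}, 224420 (2002).

\bibitem{CY17} P. Charbonneau and S. Yaida, Phys. Rev. Lett. {\bf 118}, 215701 (2017); arXiv:1607.04217.

\bibitem{CHRSY19} P. Charbonneau, Y. Hu, A. Raju, J.~P. Sethna, and S. Yaida, Phys. Rev. E {\bf 99}, 022132 (2019); arXiv:1808.02767.

\bibitem{AB15} M.~C. Angelini and G. Biroli, Phys. Rev. Lett. {\bf 114}, 095701 (2015).

\bibitem{ALPPRR22} M.~C. Angelini, C. Lucibello, G. Parisi, G. Perrupato, F. Ricci-Tersenghi, and T. Rizzo, Phys. Rev. Lett. {\bf 128}, 075702 (2022).

\bibitem{HR20} J. H\"oller and N. Read, Phys. Rev. E {\bf 101}, 042114 (2020); arXiv:1909.03284.

\bibitem{MR18} M.~A. Moore and N. Read, Phys. Rev. Lett. {\bf 120}, 130602 (2018); arXiv:1801.09779.

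\bibitem{Go85} Y.~Y. Goldschmidt, Phys. Rev. B {\bf 31}, 4369 (1985).

\bibitem{CW73} S. Coleman and E. Weinberg, Phys. Rev. D {\bf 7}, 1888 (1973).

\bibitem{Ru78} J. Rudnick, Phys. Rev. B {\bf 18}, 1406 (1978).

\bibitem{AY97} P. Arnold and L.~G. Yaffe, Phys. Rev. D {\bf 55}, 7760 (1997).

\bibitem{noteRG} In the notation of Ref.~\cite{UB15}, $u=g_1^2$ and $2\rho=\lambda=g_2/g_1$. Form the polynomials $A=\sum_jA_j\lambda^{j-1}$, $B=\sum_jB_j\lambda^{j-1}$ and $H=\sum_jH_j\lambda^{j-1}$ from the coefficients given there. Then $F=-(B+\lambda A)/2$ and $R=2A-H$, and Eq.~(\ref{FR}) is their expansion around $\lambda=2$.

\bibitem{MPV87} M. M\'ezard, G. Parisi, and M.~A. Virasoro, {\it Spin Glass Theory and Beyond} (World Scientific, Singapore, 1987).

\bibitem{Ri13} T. Rizzo, Phys. Rev. E {\bf 88}, 032135 (2013); arXiv:1305.2070.

\bibitem{noteF} On $[0,1]$ one has $P''>0$ and $P'(1)=-7$, so $P$ decreases. Put $t=1-m$. Then $F=t-a_1s+a_2s^2-a_3s^3-a_4s^4$, with $a_1=2+9t+t^2$, $a_2=18+42t+12t^2$, $a_3=20+48t+24t^2+4t^3$ and $a_4=8+8t$. The wedge is $0<s<t/(1+t)$. Suppose first that $t\ge0.12$. For $s\le1/9$ we have $F\ge t-a_1s+\tilde as^2$, where $\tilde a=a_2-a_3/9-a_4/81\ge15.6+36.5t+8.8t^2$. This quadratic is positive, because $4t\tilde a-a_1^2\ge-4+26.4t+61t^2+16t^3>0$. At $s=1/9$ we have $\partial_sF\ge1.2-1.5t+0.6t^2>0$. Since $\partial_sF$ is concave for $s\ge0$, beyond $s=1/9$ the function $F$ first increases and then decreases. It is non-negative at $\rho=m$ by Eq.~(\ref{edges}), so it is positive in the wedge. Suppose next that $t<0.12$. Then $s<0.108$, $a_3<26.2$ and $a_4<9$, so $\partial_s^2F=2a_2-6a_3s-12a_4s^2>0$.

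\bibitem{noteT} Only rows 4, 6 and 7 require a computation. In row 4, with $\sum_av_a^2=1$, the entries inside and between blocks contribute $2(m-x)^2/(x-2)$ and $2(m-x)$ to $\tr\psi^2$, and $\tr(\Pi\psi^2)=m(m-x)/x$. In row 6, with $\sum_Ic_I^2=1$, they contribute $x(m-2x)^2/(x-1)$ and $2x(m-2x)$. In row 7 they contribute $m(x-1)(1-\alpha)^2$ and $m(m-x)\alpha^2$. In rows 6 and 7, $\psi$ acts on a zero-sum vector supported in one block as minus its entry in that block, which gives $1-\pi_i=f_i/x$. All expressions are derived for integer $x$ and $k$ and then continued.

\bibitem{FP95} S. Franz and G. Parisi, J. Phys. I (France) {\bf 5}, 1401 (1995).

\bibitem{FPRR11} S. Franz, G. Parisi, F. Ricci-Tersenghi, and T. Rizzo, Eur. Phys. J. E {\bf 34}, 102 (2011).

\bibitem{YM20} J. Yeo and M.~A. Moore, Phys. Rev. E {\bf 101}, 032127 (2020); arXiv:1911.02719.

\end{thebibliography}

\end{document}
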